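\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{thmm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{mydef}{Definition}
\newtheorem*{TDT}{Third derivative test}
\newtheorem*{HI}{Hoeffding's inequality}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The limit law for Cygan--Kor\'anyi balls]{A short proof of the limit law for the lattice point error term of $3$-dimensional Cygan--Kor\'anyi balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gath showed that the normalized error in counting lattice points in a $3$-dimensional Cygan--Kor\'anyi ball converges in distribution, together with all its moments, to a law whose density decays doubly exponentially with all its derivatives. We give a short real-variable proof. It rests on Poisson summation in the plane and on a single mean-square estimate, which yields both the limit law and the convergence of moments. The proof applies unchanged to arbitrary intervals of radii whose lengths tend to infinity.
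\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, notation and statement of results}
\subsection{Introduction}
Realize the first Heisenberg group on $\R^2\times\R$, and let
\[
\mathcal B=\big\{(u,z)\in\R^2\times\R:|u|^4+z^2\le1\big\}
\]
be the unit ball of the Cygan--Kor\'anyi norm. Its image under the Heisenberg dilation $(u,z)\mapsto(xu,x^2z)$ has volume $\vol(\mathcal B)x^4$ and contains
\[
N(x)=\big|\big\{(v,z)\in\Z^2\times\Z:|v|^4+z^2\le x^4\big\}\big|
\]
lattice points.

\begin{mydef}
For $x\ge1$, put $\mathcal E(x)=N(x)-\vol(\mathcal B)x^4$ and $\Eh(x)=\mathcal E(x)/x^2$.
\end{mydef}

\noindent
Garg, Nevo and Taylor \cite{GNT} proved that $\mathcal E(x)\ll x^2\log x$ for large $x$, and Gath \cite{G17} showed that the exponent $2$ cannot be lowered. For the higher-dimensional problem see \cite{G20,MY}, and for thin shells see \cite{G24}. The subject of this paper is the following description of the fluctuations of $\Eh$.

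\begin{thmm}[Gath {\cite[Theorem 1]{G21}}]
There is a probability density $\cP$ such that
\[
\lim_{X\to\infty}\frac1X\int_X^{2X}\cF\big(\Eh(x)\big)\,dx=\int_\R\cF(\alpha)\cP(\alpha)\,d\alpha
\]
for every piecewise continuous $\cF$ of polynomial growth. For some absolute constant $\rho>0$ and every $j\ge0$, one has $|\cP^{(j)}(\alpha)|\le\exp(-\frac\pi2|\alpha|e^{\rho|\alpha|})$ once $|\alpha|$ is large in terms of $j$.
\end{thmm}

\noindent
As restated in \cite{G24}, the theorem also asserts that $\cP$ is real analytic. We prove this as well.

The proof in \cite{G21} has four substantial parts. A truncated Vorono\"i formula is derived by contour integration, from the functional equation of the Epstein zeta function, Bessel asymptotics and an infinite expansion in Riesz means. Almost periodicity is deduced with Vaaler's lemma and Hilbert's inequality. The density is estimated by bounding its Fourier transform in the complex plane and shifting a contour. Finally, each moment of $\Eh$ is evaluated, using lower bounds for non-zero sums of square roots.

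None of these tools is needed here. The plane sections of $\mathcal B$ parallel to its axis have an area which is smooth up to the endpoints, so the series expansion comes from Poisson summation and integration by parts. The series need not be truncated, because its tail is small in mean square on every unit interval. Its partial sums grow only logarithmically, so the same estimate bounds all moments. Lastly, a doubly exponential bound survives the taking of roots, so a crude finite difference transfers it from the tail of the distribution to every derivative of the density.

\subsection{Statement of the main results}
Throughout, $m$ and $m_i$ denote \emph{square-free} positive integers. With $r_2(n)=|\{w\in\Z^2:|w|^2=n\}|$, put
\[
a_n=\frac{\sqrt2}{\pi}\,\frac{r_2(n)}n,\qquad
Y_m=-\sum_{k\ge1}a_{mk^2}\cos(2\pi k\theta_m),\qquad Z=\sum_mY_m,
\]
where the $\theta_m$ are independent and uniformly distributed on $\R/\Z$. The variables $\cos(2\pi k\theta_m)$ are orthogonal and $\sum a_n^2<\infty$. Hence the double series for $Z$ converges in $L^2$, in any order.

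\begin{thm}\label{thm1}
The random variable $Z$ has a real analytic density $\cP$. If $\cF$ is a Borel function which is continuous almost everywhere and bounded in absolute value by a polynomial, then
\begin{equation}\label{limit}
\lim_{H\to\infty}\frac1H\int_X^{X+H}\cF\big(\Eh(x)\big)\,dx=\int_\R\cF(\alpha)\cP(\alpha)\,d\alpha
\end{equation}
uniformly in $X\ge1$. If $0<\rho<1/\sqrt2$ and $j\ge0$, then for all real $\alpha$ with $|\alpha|$ large in terms of $j$ and $\rho$,
\begin{equation}\label{decay}
\big|\cP^{(j)}(\alpha)\big|\le\exp\Big(-\frac\pi2|\alpha|e^{\rho|\alpha|}\Big).
\end{equation}
\end{thm}

\noindent
Gath's theorem is the case $H=X$, with $\rho=1/2$, say. His formula for the moments \cite[Theorem 2]{G21} also follows.

\begin{thm}\label{thm2}
For every integer $j\ge1$,
\begin{equation}\label{moments}
\int_\R\alpha^j\cP(\alpha)\,d\alpha=\sum_{s=1}^j\ \sum_{\substack{\ell_1+\dots+\ell_s=j\\ \ell_i\ge1}}\frac{j!}{\ell_1!\cdots\ell_s!}\sum_{m_1<\dots<m_s}\ \prod_{i=1}^s\Xi(m_i,\ell_i),
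\end{equation}
with absolute convergence, where
\[
\Xi(m,\ell)=\Big(-\frac12\Big)^{\ell}\sum_{\substack{k_1,\dots,k_\ell\in\Z\setminus\{0\}\\k_1+\dots+k_\ell=0}}a_{mk_1^2}\cdots a_{mk_\ell^2}.
\]
The first moment is zero, and all higher odd moments are negative.
\end{thm}

\noindent
\textbf{Remark.} Several ingredients are borrowed. The slicing identity \eqref{slice}, the shape of the series in \S2, the variable $Z$ and the second-order expansion of the factors of its characteristic function all appear in \cite{G21}. A stronger form of Lemma \ref{saw} is mentioned there without proof. Random models of this kind go back to Heath-Brown \cite{HB}, and Poisson summation was applied to the mollified ball in \cite{GNT}. Mean-square estimates like that of \S3 are standard; see \cite{ANS,Ch}. The argument of \S5 is the one used for tails of limit laws by Rubinstein and Sarnak \cite{RS} and Cherubini \cite{Ch}, applied here before passing to the limit. Given a truncated expansion, the general theorems of \cite{Ch} provide a limit law and its moments, though not a density; we do not use them. The splitting in Lemma \ref{tail} follows Montgomery and Odlyzko \cite{MO}, and \eqref{interp} is an inequality of Landau--Kolmogorov type.

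\medskip\noindent
\textbf{Remark.} The method of \cite{G21} also gives a rate of convergence for each moment. That rate is not part of either theorem, and we do not pursue it.

\medskip\noindent
\textbf{Notation and conventions.} We write $e(t)=e^{2\pi it}$ and $\psi(t)=t-\lfloor t\rfloor-\frac12$, and $d(\cdot)$ is the divisor function. The letters $v,w$ denote points of $\Z^2$. The letter $I$ denotes a bounded interval in $[1,\infty)$ of length $|I|\ge1$, and $\PP_I$, $\E_I$ refer to a uniformly chosen $x\in I$. We shall use the estimates
\begin{equation}\label{arith}
\sum_{n\le L}a_n=\sqrt2\log L+O(1)\quad(L\ge1),\qquad a_n\ll_\epsilon n^{-1+\epsilon},\qquad a_{nk^2}\le a_n\frac{d(k^2)}{k^2}.
\end{equation}
The first follows by partial summation from $\sum_{n\le L}r_2(n)=\pi L+O(\sqrt L)$. The other two hold because $r_2/4$ is multiplicative, with value $1$, $\nu+1$ or $\frac12(1+(-1)^\nu)$ at $p^\nu$ according as $p=2$, $p\equiv1$ or $p\equiv3\pmod4$.

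\section{A series expansion for $\Eh(x)$}
\noindent
The aim of this section is the following expansion.

\begin{prop}\label{series}
For every $x\ge1$ the limit
\[
W(x)=-\lim_{\delta\downarrow0}\sum_{n\ge1}a_ne^{-\delta n}\cos(2\pi\sqrt n\,x)
\]
exists. The function $\Eh-W$ is bounded on $[1,\infty)$ and tends to $0$ at infinity.
\end{prop}

\subsection{The height function}
Let $g(u)=\sqrt{\max(1-|u|^4,0)}$ for $u\in\R^2$, and let $\hat g(\xi)=\int g(u)e(-u\cdot\xi)\,du$. Thus $\vol(\mathcal B)=2\hat g(0)$.

\begin{lemma}\label{fourier}
For $\xi\ne0$,
\[
2\hat g(\xi)=-\frac{\sqrt2}{\pi}\,\frac{\cos(2\pi|\xi|)}{|\xi|^2}+O\big(|\xi|^{-3}\big).
\]
\end{lemma}

\begin{proof}
Put $\lambda=2\pi|\xi|$. Since $g$ is radial, $\hat g(\xi)=\int_{-1}^1A(s)\cos(\lambda s)\,ds$, where $A(s)=\int g(s,t)\,dt$. Factoring $1-|u|^4=(1-|u|^2)(1+|u|^2)$ and substituting $t=y\sqrt{1-s^2}$ gives
\[
A(s)=(1-s^2)\int_{-1}^1\sqrt{1-y^2}\,\sqrt{1+y^2+s^2(1-y^2)}\,dy.
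\]
The second radicand is at least $1$, so $A$ is smooth on the closed interval $[-1,1]$. It is even, with $A(1)=0$ and $A'(1)=-\sqrt2\,\pi$. Three integrations by parts give $\hat g(\xi)=2A'(1)\lambda^{-2}\cos\lambda+O(\lambda^{-3})$, as claimed.
\end{proof}

\noindent
To handle the rounding errors we quote van der Corput's classical estimate.

\begin{TDT}[{\cite[Theorem 5.11]{T}}]
Let $f\in C^3[a,b]$ be real, with $b-a\ge1$ and $0<\lambda\le|f'''|\le\kappa\lambda$. Then
\[
\sum_{a<n\le b}e(f(n))\ll_\kappa(b-a)\lambda^{1/6}+(b-a)^{1/2}\lambda^{-1/6}.
\]
\end{TDT}

\begin{lemma}\label{saw}
The sum $T(x)=\sum_{|v|\le x}\psi\big(x^2g(v/x)\big)$ is $o(x^2)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
The function $\psi$ is Riemann integrable with mean zero. By Weyl's criterion it is therefore enough to prove, for each fixed integer $h\ne0$, that
\[
S(x):=\sum_{|v|\le x}e\big(hx^2g(v/x)\big)=o(x^2).
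\]
For $|u|<1$ the binomial series gives $g(u)=1-\sum_{n\ge1}c_n(u_1^2+u_2^2)^{2n}$ with all $c_n>0$. Hence $\partial_1^3g(u)\ne0$ unless $u_1=0$. Fix $0<\eta<\frac12$. On the compact set $D=\{u:|u|\le1-\eta,\ |u_1|\ge\eta\}$ we then have $|\partial_1^3g|\asymp_\eta1$.

Each row $v_2=\text{const}$ meets $xD$ in at most two segments, of length at most $x$. On these the phase has third derivative of size $\asymp_{h,\eta}1/x$ in $v_1$, so each segment contributes $O_{h,\eta}(x^{5/6})$ to $S(x)$. There are $O(x)$ rows, and $O(\eta x^2+x)$ points of the sum lie outside $xD$. Thus $\limsup|S(x)|/x^2\ll\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition \ref{series}}
\begin{proof}
For $y\ge0$ the interval $[-y,y]$ contains $2y-2\psi(y)$ integers. Taking $y=x^2g(v/x)$ and summing over $|v|\le x$, we get
\begin{equation}\label{slice}
\Eh(x)=2\sum_vg(v/x)-2x^2\hat g(0)-2x^{-2}T(x).
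\end{equation}
The function $u\mapsto\sum_vg((v+u)/x)$ is continuous and $\Z^2$-periodic, with Fourier coefficients $x^2\hat g(xw)$. Its convolutions with the heat kernel converge to it at $u=0$, which is Poisson's formula in the form
\[
\sum_vg(v/x)=\lim_{\delta\downarrow0}\sum_we^{-\delta|w|^2}x^2\hat g(xw).
\]
Apply Lemma \ref{fourier} to the terms with $w\ne0$. The remainders are $O(x^{-1}|w|^{-3})$ and so are absolutely summable. Their contribution thus has a limit as $\delta\downarrow0$, and this limit is $O(1/x)$. Grouping the main terms according to $n=|w|^2$, we see that $W(x)$ exists and that
\[
\Eh(x)=W(x)-2x^{-2}T(x)+O(1/x).
\]
Now use Lemma \ref{saw} and the trivial bound $T(x)\ll x^2$.
\end{proof}

\section{Almost periodicity}
\noindent
We compare $W$ with its partial sums $W_L(x)=-\sum_{n\le L}a_n\cos(2\pi\sqrt n\,x)$.

\begin{prop}\label{ms}
Uniformly in $I$ and in real $L\ge1$, we have $\E_I|W-W_L|^2\ll L^{-1/2}$.
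\end{prop}

\begin{proof}
Since $I$ is covered by at most $2|I|$ unit subintervals, we may assume that $I=[y,y+1]$. We have $W-W_L=-\frac{\sqrt2}\pi\lim_{\delta\downarrow0}\operatorname{Re}R_\delta$, where
\[
R_\delta(x)=\sum_wc_w\,e(|w|x),\qquad c_w=\begin{cases}e^{-\delta|w|^2}|w|^{-2}&\text{if }|w|^2>L,\\0&\text{otherwise.}\end{cases}
\]
Insert a Gaussian weight, expand the square, and use $2c_vc_w\le c_v^2+c_w^2$:
\begin{align*}
\int_y^{y+1}|R_\delta(x)|^2dx&\ll\int_\R|R_\delta(x)|^2e^{-\pi(x-y)^2}dx\\
&\le\sum_{v,w}c_vc_we^{-\pi(|v|-|w|)^2}\le\sum_wc_w^2\sum_ve^{-\pi(|v|-|w|)^2}.
\end{align*}
An annulus $r\le|v|<r+1$ contains $O(r+1)$ lattice points, so the inner sum is $O(|w|)$ for $w\neq0$. The right side is therefore $\ll\sum_{|w|^2>L}|w|^{-3}\ll L^{-1/2}$, uniformly in $\delta$. Fatou's lemma finishes the proof.
\end{proof}

\section{The probability density}
\noindent
This section concerns only the random variable $Z$.

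\begin{prop}\label{density}
The variable $Z$ has a real analytic density $\cP$, and $\cP$ satisfies \eqref{decay}.
\end{prop}

\subsection{The characteristic function and the tails}
Put $C=\sum_{k\ge1}d(k^2)/k^2$. The $Y_m$ are independent, and by \eqref{arith} and orthogonality,
\begin{equation}\label{Y}
\E Y_m=0,\qquad|Y_m|\le Ca_m,\qquad\E Y_m^2\ge\tfrac12a_m^2.
\end{equation}

\begin{lemma}\label{char}
There is $c>0$ such that $|\E e^{itZ}|\le e^{-c|t|}$ for all real $t$ with $|t|$ large.
\end{lemma}

\begin{proof}
Put $U=C|t|$, and call $m$ \emph{good} if $\frac1{2U}\le a_m\le\frac1U$. For good $m$ we have $|tY_m|\le1$. Since $|e^{iy}-1-iy+y^2/2|\le y^2/6$ for $|y|\le1$, it follows from \eqref{Y} that
\[
|\E e^{itY_m}|\le1-\tfrac13t^2\,\E Y_m^2\le1-\frac1{24C^2}.
\]
By independence, it suffices to find $\gg U$ good integers.

Take $m\le\sqrt U$ with $a_m\ne0$, so that $U^{-1/2}\le a_m\ll1$. Take a prime $p\equiv1\pmod4$ in $[2Ua_m,4Ua_m]$. By the prime number theorem for this progression, there are $\gg Ua_m/\log U$ choices of $p$. As $p>\sqrt U$, the products $mp$ are square-free and distinct. They are good because $a_{mp}=2a_m/p$. By \eqref{arith}, their number is
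\[
\gg\frac U{\log U}\sum_{m\le\sqrt U}a_m\ge\frac U{C\log U}\sum_{n\le\sqrt U}a_n\gg U.\qedhere
\]
\end{proof}

\noindent
For the tails we use the following inequality, which extends from finite to infinite sums by convergence in $L^2$.

\begin{HI}[{\cite[Theorem 2]{H}}]
Let $\xi_i$ be independent real random variables of mean zero, with $|\xi_i|\le b_i$ and $\sum b_i^2\le B<\infty$. Then $\PP(|\sum\xi_i|>y)\le2\exp(-y^2/(2B))$ for $y>0$.
\end{HI}

\begin{lemma}\label{tail}
If $0<\sigma<1/\sqrt2$, then $\PP(|Z|>\alpha)\le\exp(-e^{\sigma\alpha})$ for all large $\alpha$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $1-\epsilon>\sqrt2(1+3\epsilon)\sigma$, and define $M$ by $\alpha=\sqrt2(1+3\epsilon)\log M$. Separating the terms with $k\le M^\epsilon$ from the rest and using \eqref{arith}, we have
\[
\sum_{m\le M}|Y_m|\le\sum_{n\le M^{1+2\epsilon}}a_n+\sum_{m\le M}a_m\sum_{k>M^\epsilon}\frac{d(k^2)}{k^2}=\sqrt2(1+2\epsilon)\log M+O_\epsilon(1).
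\]
This is at most $\alpha-1$ when $\alpha$ is large. Also $\sum_{m>M}a_m^2\ll_\epsilon M^{-1+\epsilon}$. By \eqref{Y} and Hoeffding's inequality, there is $c_\epsilon>0$ such that
\[
\PP(|Z|>\alpha)\le\PP\Big(\Big|\sum_{m>M}Y_m\Big|>1\Big)\le2\exp\big(-c_\epsilon M^{1-\epsilon}\big).
\]
The lemma follows from the choice of $\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{density}}
\begin{proof}
By Lemma \ref{char} and Fourier inversion, $Z$ has the density
\[
\cP(\alpha)=\frac1{2\pi}\int_\R e^{-it\alpha}\,\E e^{itZ}\,dt.
\]
The integral converges locally uniformly for $|\operatorname{Im}\alpha|<c$, so $\cP$ is real analytic. Differentiating under the integral shows that each derivative of $\cP$ is bounded on $\R$.

Let $Q(\alpha)=\PP(Z>\alpha)$ and $h>0$, and consider the forward difference of $Q$ at $\alpha$ of order $j+1$ and step $h$. By the mean value theorem it equals $-h^{j+1}\cP^{(j)}(\beta)$ for some $\beta\in[\alpha,\alpha+(j+1)h]$. Its absolute value is at most $2^{j+1}Q(\alpha)$, because $Q$ is non-negative and decreasing. As $\cP^{(j+1)}$ is bounded, we obtain
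\begin{equation}\label{interp}
|\cP^{(j)}(\alpha)|\ll_jh^{-j-1}Q(\alpha)+h.
\end{equation}
Choose $\sigma\in(\rho,1/\sqrt2)$ and $h=\exp(-e^{\sigma\alpha}/(j+2))$. For large $\alpha$, Lemma \ref{tail} gives $Q(\alpha)\le h^{j+2}$, and so
\[
|\cP^{(j)}(\alpha)|\ll_j\exp\Big(-\frac{e^{\sigma\alpha}}{j+2}\Big).
\]
Since $\sigma>\rho$, this implies \eqref{decay} for large positive $\alpha$. For negative $\alpha$, apply the same argument to $-Z$.
\end{proof}

\section{Power moment bounds}
\noindent
We need only know that the moments of $\Eh$ are bounded.

\begin{prop}\label{bounded}
For every $j\ge1$, we have $\sup_I\E_I|\Eh|^j<\infty$.
\end{prop}

\begin{proof}
By Proposition \ref{series} and \eqref{arith}, there is a constant $K$ such that
\[
|\Eh(x)|\le|W(x)-W_L(x)|+\sqrt2\log L+K\qquad(x,L\ge1).
\]
Chebyshev's inequality and Proposition \ref{ms} give
\[
\PP_I\big(|\Eh|>\sqrt2\log L+K+1\big)\le\PP_I\big(|W-W_L|>1\big)\ll L^{-1/2}.
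\]
As $L\ge1$ is arbitrary, $\PP_I(|\Eh|>\alpha)\ll e^{-\alpha/(2\sqrt2)}$ uniformly in $I$ and $\alpha\ge0$. Integrating against $j\alpha^{j-1}d\alpha$ proves the claim.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
In view of Proposition \ref{density}, only \eqref{limit} remains. Let $I$ run through any sequence of intervals with $|I|\to\infty$. We must show that $\E_I\cF(\Eh)\to\E\cF(Z)$.

Fix $L$. The square roots of the square-free integers are linearly independent over $\mathbb Q$ \cite{Be}. Hence, for integers $h_m$ not all zero, $\lambda=\sum_{m\le L}h_m\sqrt m$ is non-zero, and $|\E_Ie(\lambda x)|\le1/(\pi|\lambda||I|)\to0$. By Weyl's criterion, $(\sqrt m\,x\bmod1)_{m\le L}$ converges in distribution to $(\theta_m)_{m\le L}$. Writing $n=mk^2$, we conclude that $W_L$ converges in distribution to
\[
Z_L=-\sum_{mk^2\le L}a_{mk^2}\cos(2\pi k\theta_m).
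\]
By Proposition \ref{series}, $\E_I|\Eh-W|\to0$. Together with Proposition \ref{ms}, this shows that for every bounded $1$-Lipschitz function $f$,
\[
\limsup\big|\E_If(\Eh)-\E f(Z)\big|\ll L^{-1/4}+\E|Z-Z_L|.
\]
The right side tends to $0$ as $L\to\infty$. Thus $\Eh$ converges in distribution to $Z$.

Since $Z$ has a density, $\cF$ is almost surely continuous at $Z$. By the mapping theorem \cite[Theorem 2.7]{Bi}, $\cF(\Eh)$ converges in distribution to $\cF(Z)$. By Proposition \ref{bounded}, $\E_I|\cF(\Eh)|^2$ is bounded. These variables are therefore uniformly integrable, and so their expectations converge to $\E\cF(Z)$ \cite[Theorem 3.5]{Bi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
From $Y_m=-\frac12\sum_{k\ne0}a_{mk^2}e(k\theta_m)$ we get $\E Y_m^\ell=\Xi(m,\ell)$. By independence and the multinomial theorem, $\E(\sum_{m\le M}Y_m)^j$ is the right side of \eqref{moments} restricted to $m_s\le M$. Hoeffding's inequality bounds every moment of these partial sums uniformly in $M$, so this expectation tends to $\E Z^j$ as $M\to\infty$. The series converges absolutely because $\Xi(m,1)=0$ and $\sum_m|\Xi(m,\ell)|\le\sum_m(Ca_m)^\ell<\infty$ for $\ell\ge2$.

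For $j=1$ all terms vanish. In general each term is $(-1)^j$ times a non-negative number. For $j\ge2$ the term $\Xi(1,j)$ is non-zero, as the choice $(k_1,\dots,k_j)=(1-j,1,\dots,1)$ shows. Hence the odd moments beyond the first are negative.
\end{proof}

\end{document}
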